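\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{Splitting varieties for sums of symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
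Demarche and Florence detect the vanishing of a Galois cohomology class of degree $n$, over all field extensions, by a countable family of varieties; for $n=2$ they need only one. We prove that one variety suffices in every degree $n$ for a sum of $r$ symbols modulo $p$, provided that $p$ is at least an explicit bound depending only on $n$ and $r$. As for Rost's norm varieties, vanishing is detected by zero-cycles. For two symbols the condition is $p\geq 5$, whatever the degree. It follows that each element of Milnor $K$-theory has such a variety modulo all but finitely many primes.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and a class $\alpha\in H^n(k,A)$, where $A$ is a finite Galois module of order invertible in $k$. One would like a variety that recognizes the extensions $l/k$ over which $\alpha$ vanishes. For a Brauer class, the Severi--Brauer variety does this. For a symbol modulo a prime $p$, in characteristic zero, there is Rost's norm variety \cite{Ros,SJ}: it acquires a zero-cycle of degree prime to $p$ exactly when the symbol vanishes.

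Demarche and Florence \cite{DF} treat all classes of degree $n\geq2$, at the price of using infinitely many varieties. They construct an ind-variety $(X_m)_{m \geq 0}$ such that $\alpha$ vanishes over an infinite field $l$ if and only if some $X_m$ has an $l$-point. For $n=2$ they show that a single variety will do, as Krashen \cite{Kra} had also proved. Does a single variety suffice in higher degree? Modulo $2$, quadratic forms settle a few cases. For instance, a sum of two symbols vanishes if and only if two Pfister forms are isometric. For odd $p$ and $n\geq 3$, the published constructions that we know concern single symbols.

We answer the question in every degree, for sums of symbols modulo a prime that is large compared with the degree and the number of symbols.

\begin{theorem}[Theorem \ref{thm main} and Corollary \ref{cor Milnor}]\label{thm intro}
For all $n\geq2$ and $r\geq1$ there is an explicit number $P(n,r)$, with $P(n,1)=P(n,2)=5$, for which the following holds.
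\begin{itemize}
\item Let $p\geq P(n,r)$ be a prime, let $k$ be a field of characteristic different from $p$, and let $\alpha\in H^n(k,\mu_p^{\otimes n})$ be a sum of $r$ symbols. There is a single smooth geometrically integral $k$-variety $X$ such that, for every extension $l/k$, the class $\alpha_l$ is zero if and only if $X_l$ has a zero-cycle of degree $1$.
\item In particular, given $\xi\in K_n^M(k)$, the class of $\xi$ modulo $p$ has such a variety for all but finitely many primes $p$.
\end{itemize}
\end{theorem}

When $k$ is infinite, one can take $X=X_m$ for any large $m$. Theorem \ref{thm main} also allows any module $A$ killed by $p$ on which the Galois group acts through a quotient of order prime to $p$.

The difficulty is one of uniformity. By the norm residue theorem, a relation between symbols is a consequence of relations of degree $2$. These involve auxiliary elements of the field, and their number could a priori be unbounded as the field varies. We bound it, over $p$-special fields, by a function of $n$ and $r$ alone (Corollary \ref{cor quadratic}).

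The theorem falls short of the statement one would most like, namely that every class with finite coefficients is detected by the rational points of one variety. We do not treat a fixed prime and arbitrarily many symbols, nor arbitrary modules $A$. We obtain zero-cycles of degree $1$, which give rational points when $l$ is $p$-special but perhaps not in general.

The proof kills the symbols one at a time by passing to function fields of norm varieties, as in \cite{OVV}. The new step is the return to the ground field (Proposition \ref{prop descent}). It rests on Rost's degree formula, used as an incompressibility statement in the spirit of \cite{Mer,KM}, and on Sylow theory. The return leaves an error term with one more common factor, which is handled by induction.

\section{Notation and definitions.}

Throughout, $p\geq5$ is a prime, and all fields have characteristic different from $p$.

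\subsection{Special fields.}
A field is \emph{$p$-special} if all its finite extensions have degree a power of $p$. Such a field is perfect and contains $\mu_p$, and its closed points of degree prime to $p$, on any variety, are rational. Every field $F$ has a \emph{$p$-special closure}: a $p$-special algebraic extension whose finite subextensions have degree prime to $p$ over $F$.

\subsection{Milnor $K$-theory.}
Put $\K_*(F):=K^M_*(F)/p$. By the transfer, restriction to a $p$-special closure is injective. We use the following standard facts.

\begin{enumerate}
\item[(K1)] The norm residue map $\K_n(F)\to H^n(F,\mu_p^{\otimes n})$ is bijective \cite{MS1,Voe}.
\item[(K2)] If $\mu_p\subset F$, an element of $\K_2(F)$ that vanishes over $F(\sqrt[p]{f})$ has the form $\{f,h\}$ with $h\in F^\times$. This follows from (K1) and the theory of cyclic algebras.
\item[(K3)] Let $R$ be a regular local ring with fraction field $K$ and residue field $\kappa$. There is a graded ring homomorphism $\spe:\K_*(K)\to\K_*(\kappa)$ that sends the class of each unit of $R$ to the class of its residue. It is obtained by composing specialization maps \cite[\S7.1]{GS} along a regular system of parameters.
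\end{enumerate}

Let $U\subset\K_1(F)$ be a finite-dimensional $\F_p$-subspace. Since $p$ is odd, multiplication gives a ring homomorphism $\Lambda^*U\to\K_*(F)$. An element of its kernel is called \emph{null}. An element of $\Lambda^mU$ is \emph{decomposable} if it is a scalar multiple of a product of $m$ elements of $U$. In particular $0$ is decomposable.

\subsection{Norm varieties.}
Let $F$ be a field of characteristic $0$ containing $\mu_p$, and let $\rho\in\K_m(F)$ be a nonzero symbol, with $m\geq2$. A \emph{norm variety} for $\rho$ is a smooth projective geometrically integral $F$-variety $W$ of dimension $p^{m-1}-1$, such that $\rho_{F(W)}=0$ and such that $W(L)\neq\emptyset$ for every $p$-special extension $L/F$ with $\rho_L=0$. By (K3), $\rho$ vanishes over the residue field of each point of $W$. In particular $W(F)=\emptyset$.

For a smooth projective variety $Z$ of dimension $D$, let $s_D(Z)$ be the degree of the sum of the $D$-th powers of the Chern roots of its tangent bundle. When $D+1$ is a power of $p$ and $D>0$, this integer is divisible by $p$. We need four theorems of Rost and Voevodsky.

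\begin{enumerate}
\item[(N1)] Norm varieties exist \cite[Theorem 1.21]{SJ}, \cite[Theorem 0.7]{HW}.
\item[(N2)] If $F$ is $p$-special and $W$ is a norm variety of dimension $D$, then $s_D(W)\not\equiv0\pmod{p^2}$ (same references).
\item[(N3)] If $F$ is $p$-special and $a\in F^\times$ satisfies $\{a\}\cdot\rho=0$, then $a\in\Nm_{E/F}(E^\times)$ for some extension $E/F$ of degree $p$ with $\rho_E=0$. This combines \cite[A.1 and 2.9]{SJ} (see also \cite{WZ}) with \cite[Theorem 0.7(3)]{HW}.
\item[(N4)] (Degree formula, \cite[\S4.4]{LM}, \cite{Mer}.) Let $\phi:Y\to Z$ be a morphism of smooth projective integral $F$-varieties of the same dimension $D=p^h-1>0$. If all closed points of $Z$ have degree divisible by $p$, then
$$s_D(Y)\equiv\deg(\phi)\,s_D(Z)\pmod{p^2}.$$
\end{enumerate}

\subsection{Certificates.}
Let $e\geq0$ and $d\geq2$, and put $n=e+d$. A \emph{triple of type $(e,d)$} over $F$ consists of a finite-dimensional subspace $V\subset\K_1(F)$, a decomposable element $\theta\in\Lambda^eV$ (with $\theta=1$ if $e=0$), and an element $\beta\in\Lambda^dV$.

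\begin{definition}\label{def cert}
A \emph{certificate} for $(V,\theta,\beta)$ is a finite-dimensional space $U$ with $V\subset U\subset\K_1(F)$, together with an identity
\begin{equation}\label{eq cert}
\theta\wedge\beta=\sum_{i\in I}\sigma_i\wedge\omega_i+\theta\wedge\sum_{j=1}^t q_j\wedge\lambda_j
\end{equation}
in $\Lambda^nU$, where $I$ is finite and
\begin{itemize}
\item each $\sigma_i$ is null and decomposable, of some degree $m_i$ with $2\leq m_i\leq n-1$, and $\omega_i\in\Lambda^{n-m_i}U$;
\item each $q_j\in\Lambda^2U$ is null, and each $\lambda_j\in\Lambda^{d-2}U$ is decomposable.
\end{itemize}
The \emph{length} of the certificate is $t$. Its \emph{weight} is the polynomial
$$\wt(x):=\dim(U/V)+\sum_{i\in I}\bigl(x^{m_i-1}-1\bigr).$$
\end{definition}

Inequalities between polynomials in $x$ are meant to hold for all real $x\geq5$. The value $\wt(p)$ will bound a transcendence degree, while $\wt(5)$ will give bounds independent of $p$. Note that the $q_j$ contribute nothing to the sum defining the weight.

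Certificates for $(V,\theta,\beta')$ and $(V,\theta,\beta'')$ add up to a certificate for $(V,\theta,\beta'+\beta'')$, and lengths and weights are subadditive. The length can be increased by adding zero terms. When $d=2$ the $\lambda_j$ are scalars, so the terms $q_j\wedge\lambda_j$ can be merged to give length $1$.

\subsection{Length of a class.}
Let $A$ be a finite Galois module over $k$, killed by $p$. We say that $\alpha\in H^n(k,A)$ has \emph{length at most $r$} if there are a finite extension $k'/k$ of degree prime to $p$ and an isomorphism $A_{k'}\simeq(\mu_p^{\otimes n})^b$, such that each of the $b$ components of $\alpha_{k'}$ is a sum of $r$ symbols. By (K1), every class has finite length if the image of the Galois group in $\Aut(A)$ has order prime to $p$.

\section{Descent from the function field of a norm variety.}

In this section, $F$ is a $p$-special field of characteristic $0$, and $W$ is a norm variety for a nonzero symbol over $F$. We put $D=\dim W$. We show that data over $F(W)$ depending on fewer than $D$ parameters can be brought down to $F$, up to a cyclic extension of degree $p$.

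\begin{lemma}\label{lem Sylow}
Let $K/F(W)$ be a finite extension of degree prime to $p$. Let $F\subset K_0\subset K$ be a subfield with $\trdeg(K_0/F)<D$. Then there are a finite extension $E'/K$ and a field $E$ with $K_0\subset E\subset E'$, such that
\begin{itemize}
\item $E'/E$ is cyclic of degree $p$;
\item $E$ is the function field of a smooth projective $F$-variety with an $F$-point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_c$ be a transcendence basis of $K/K_0$; by assumption $c\geq1$. The degree of $K$ over $K_1:=K_0(z_1^p,z_2,\dots,z_c)$ is finite and divisible by $p$. Let $M$ be a Galois closure of $K/K_1$, and let $\mathcal S$ be a Sylow $p$-subgroup of $\Gal(M/K)$. As $p$ divides $[K:K_1]$, the group $\mathcal S$ is not a Sylow subgroup of $\Gal(M/K_1)$. It is therefore normal of index $p$ in some subgroup $\mathcal S'$ of $\Gal(M/K_1)$. Put
$$E':=M^{\mathcal S},\qquad E:=M^{\mathcal S'}.$$
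Then $E$ contains $K_0$, the extension $E'/E$ is cyclic of degree $p$, and $[E':F(W)]$ is prime to $p$.

By resolution of singularities, $E$ and $E'$ have smooth projective models $Z$ and $Y$ over $F$, with morphisms $Y\to W$ and $Y\to Z$. All closed points of $W$ have degree divisible by $p$. Hence (N4) and (N2) give
$$s_D(Y)\equiv[E':F(W)]\,s_D(W)\not\equiv0\pmod{p^2}.$$
If $Z$ had no $F$-point, (N4) would also give $s_D(Y)\equiv p\,s_D(Z)\equiv0\pmod{p^2}$. So $Z(F)\neq\emptyset$.
\end{proof}

Let $L$ be a $p$-special closure of $F(W)$. Since $W$ is geometrically integral, the map $\K_1(F)\to\K_1(L)$ is injective. Thus a triple over $F$ is also a triple over $L$.

\begin{proposition}\label{prop descent}
Let $(V,\theta,\beta)$ be a triple of type $(e,d)$ over $F$. Suppose that it has a certificate \eqref{eq cert} over $L$, with space $U$ and length $t$, and that $\wt(p)<D$.

Then there are a space $U'$ with $V\subset U'\subset\K_1(F)$ and
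$$\dim(U'/V)\leq\dim(U/V)+t+1,$$
an element $f\in U'$, a sum $\eta\in\Lambda^{d-1}U'$ of $t$ decomposable elements, and an identity
\begin{equation}\label{eq descent}
\theta\wedge\beta=\theta\wedge f\wedge\eta+\sum_{i\in I}\sigma'_i\wedge\omega'_i+\theta\wedge\sum_{j=1}^tq'_j\wedge\lambda'_j
\end{equation}
in $\Lambda^{e+d}U'$. Here $\sigma'_i,\omega'_i,q'_j,\lambda'_j$ satisfy the conditions of Definition \ref{def cert} over $F$, and $\sigma_i'$ has degree $m_i$.
\end{proposition}

\begin{proof}
Choose $x_1,\dots,x_c\in L^\times$ whose classes form a basis of a complement of $V$ in $U$. For each field $M$ containing $F(x_1,\dots,x_c)$, this choice defines a linear map $U\to\K_1(M)$ extending the natural map on $V$. It induces a ring homomorphism $\iota_M:\Lambda^*U\to\K_*(M)$, compatible with extensions of $M$.

We first construct a finitely generated extension $K_0/F$ inside $L$, containing the $x_h$, such that
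$$\trdeg(K_0/F)\leq\wt(p)\qquad\text{and}\qquad\iota_{K_0}(\sigma_i)=0\ \text{ for all }i.$$
Start from $M=F(x_1,\dots,x_c)$, and treat the indices $i$ in turn. If the symbol $\iota_M(\sigma_i)$ is nonzero, take a norm variety for it over $M$. This variety has an $L$-point, because $\sigma_i$ is null over $L$. Replace $M$ by the residue field of the image of this point, viewed inside $L$. This kills $\sigma_i$, and raises the transcendence degree by at most $p^{m_i-1}-1$. The last field obtained is $K_0$.

Choose a finite extension $K$ of $F(W)$ inside $L$ that contains $K_0$. The map $\K_2(K)\to\K_2(L)$ is injective, so $\iota_K(q_j)=0$ for all $j$. Let $E\subset E'$ be given by Lemma \ref{lem Sylow}, and write $E'=E(\sqrt[p]{\tilde f})$. As $E\supset K_0$, we have $\iota_E(\sigma_i)=0$. As $E'\supset K$, the class $\iota_E(q_j)$ vanishes over $E'$. By (K2),
$$\iota_E(q_j)=\{\tilde f,\tilde h_j\}\qquad\text{for some }\tilde h_j\in E^\times.$$

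Apply (K3) at an $F$-point of a smooth model of $E$. We get a ring homomorphism $\spe:\K_*(E)\to\K_*(F)$ that is a retraction of $\K_*(F)\to\K_*(E)$. The map $\psi:=\spe\circ\iota_E:U\to\K_1(F)$ is the identity on $V$. Put
$$f:=\spe\{\tilde f\},\qquad h_j:=\spe\{\tilde h_j\},\qquad U':=\psi(U)+\langle f,h_1,\dots,h_t\rangle.$$
Denote again by $\psi$ the induced ring homomorphism $\Lambda^*U\to\Lambda^*U'$. For every $\omega\in\Lambda^*U$, the image of $\psi(\omega)$ in $\K_*(F)$ is $\spe(\iota_E(\omega))$. Hence the elements
$$\sigma'_i:=\psi(\sigma_i),\qquad q'_j:=\psi(q_j)-f\wedge h_j$$
are null over $F$. Put $\omega'_i:=\psi(\omega_i)$, $\lambda'_j:=\psi(\lambda_j)$ and $\eta:=\sum_jh_j\wedge\lambda'_j$. Since $\psi$ fixes $\theta$ and $\beta$, it transforms \eqref{eq cert} into \eqref{eq descent}.
\end{proof}

\section{Triviality of a single symbol.}

In this section, $F$ is again a $p$-special field of characteristic $0$. We need to change the last two entries of a symbol while keeping the others fixed. The tool is Rost's chain lemma, which we recall from \cite[Theorem 5.1]{SJ} and \cite[Theorem 0.1]{HW}.

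A \emph{$p$-form} on a line bundle $J$ is a map $J^{\otimes p}\to\mathcal O$. Where it does not vanish, it defines a $\mu_p$-torsor with associated line bundle $J^{\pm1}$, and its value at a point is a class in $\K_1$ of the residue field.

\begin{theorem}[Rost]\label{thm chain}
Let $\rho=\{a_1,\dots,a_m\}\in\K_m(F)$ be nonzero, with $m\geq2$. There are a smooth projective cellular $F$-variety $S$ of dimension $p^m-p$, and line bundles $J_i,J'_i$ on $S$ with nonzero $p$-forms $\gamma_i,\gamma'_i$, for $1\leq i\leq m-1$, such that:
\begin{enumerate}
\item in $\K_*(F(S))$, we have $\rho=\{a_1,\dots,a_{m-2},\gamma_{m-1},\gamma'_{m-1}\}$, and
$$\{a_1,\dots,a_{i-1},\gamma_i\}=\{a_1,\dots,a_{i-2},\gamma_{i-1},\gamma'_{i-1}\}\qquad(2\leq i<m);$$
\item $\rho$ vanishes over the residue field of each zero of one of the $\gamma_i$ or $\gamma'_i$;
\item $\deg c_1(J_1)^{\dim S}$ is prime to $p$.
\end{enumerate}
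\end{theorem}

The next statement is obtained by the argument with which \cite[\S5]{SJ} shows that a splitting field of degree $p$ provides an entry of the symbol. We give the proof, because we need to keep track of the first $m-2$ entries.

\begin{lemma}\label{lem chain}
Let $\rho=\{a_1,\dots,a_m\}\in\K_m(F)$ be nonzero, with $m\geq2$, and let $E/F$ be an extension of degree $p$ with $\rho_E=0$. Then there are $w,y\in F^\times$ such that
$$\rho=\{a_1,\dots,a_{m-2},w,y\}\qquad\text{and}\qquad\{a_1,\dots,a_{m-2},w\}_E=0.$$
\end{lemma}

\begin{proof}
We begin with Rost's invariant of line bundles. Let $Z$ be a projective integral $F$-variety, and let $Z^\circ$ be a dense open subset containing $Z(F)$. The degree induces a map $\CH_0(Z^\circ)\to\Z/p$. For a line bundle $\mathcal L$ on $Z^\circ$, put
$$\delta(Z,\mathcal L):=\deg\bigl(c_1(\mathcal L)^{\dim Z}\cap[Z^\circ]\bigr)\in\Z/p.$$
This is unchanged if $Z^\circ$ is replaced by a smaller open subset of the same kind. Let $\phi:Y\to Z$ be a morphism from a projective integral variety of the same dimension, whose image meets $Z^\circ$. The projection formula gives
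\begin{equation}\label{eq delta}
\delta(Y,\phi^*\mathcal L)=\deg(\phi)\,\delta(Z,\mathcal L),
\end{equation}
where $\deg(\phi)=0$ if $\phi$ is not dominant.

Take $S$ as in Theorem \ref{thm chain}, and let $S^\circ$ be the open subset where none of the forms vanishes. By (2), it contains $S(F)$. Let $\mathcal P\to S^\circ$ be the $\mu_p$-torsor defined by $\gamma_1$. By (1),
\begin{equation}\label{eq chain}
\{a_1,\dots,a_{m-2},\gamma_{m-1}\}=\{\gamma_1,\gamma'_1,\dots,\gamma'_{m-2}\}\quad\text{in }\K_{m-1}(F(S)).
\end{equation}
In particular $\rho$ vanishes over $F(S)(\sqrt[p]{\gamma_1})$.

Let $W$ be a norm variety for $\rho$. Identify $\mu_p$ with $\Z/p$, and let it permute the factors of $W^p$ cyclically. Put $C:=W^p/\mu_p$. This is a projective integral variety of dimension $p^m-p=\dim S$. Let $C^\circ$ be the complement of the image of the diagonal. It is smooth, it contains $C(F)$ because $W(F)=\emptyset$, and it is the base of a $\mu_p$-torsor $\mathcal Q\subset W^p$.

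Suppose that $M/F$ is a $p$-special field with $\rho_M\neq0$, and that $M'/M$ is an extension of degree $p$ with $\rho_{M'}=0$. Then $W$ has an $M'$-point but no $M$-point. The $p$ conjugates of an $M'$-point define an $M$-point of $C^\circ$, at which the fiber of $\mathcal Q$ is $\Spec M'$. By ordering the conjugates suitably, we can realize any given structure of $\mu_p$-torsor on $\Spec M'$.

Apply this to a $p$-special closure $M$ of $F(S)$, and to $M'=M(\sqrt[p]{\gamma_1})$. We have $\rho_M\neq0$, since $S$ has a zero-cycle of degree prime to $p$ by (3). We obtain a finite extension $K/F(S)$ of degree prime to $p$, and a $K$-point of $C^\circ$ at which the fiber of $\mathcal Q$ is $\mathcal P_K$. Let $Y$ be a normal projective model of $K$, with morphisms $\pi:Y\to S$ and $\phi:Y\to C$ extending these data. The open subset
$$Y^\circ:=\pi^{-1}(S^\circ)\cap\phi^{-1}(C^\circ)$$
contains $Y(F)$. On $Y^\circ$, the torsors $\pi^*\mathcal P$ and $\phi^*\mathcal Q$ are generically isomorphic, hence isomorphic by normality. So $\pi^*J_1\simeq\phi^*\mathcal L$ on $Y^\circ$, for a line bundle $\mathcal L$ on $C^\circ$. By \eqref{eq delta} and (3),
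$$\deg(\phi)\,\delta(C,\mathcal L)=\deg(\pi)\,\delta(S,J_1)\neq0.$$
Thus $\deg(\phi)$ is prime to $p$.

Now take $M=F$ and $M'=E$. We get a point $c\in C^\circ(F)$ at which the fiber of $\mathcal Q$ is $\Spec E$. Since $C^\circ$ is smooth, the refined Gysin pull-back along $c$ \cite[\S6.2]{Ful} gives a zero-cycle of degree $\deg(\phi)$ on $\phi^{-1}(c)$. So this fiber has an $F$-point $z$, which lies in $Y^\circ$. At $x:=\pi(z)\in S^\circ(F)$, we then have $E\simeq F(\sqrt[p]{\gamma_1(x)})$. Put $w:=\gamma_{m-1}(x)$ and $y:=\gamma'_{m-1}(x)$. Specializing (1) and \eqref{eq chain} at $x$, by (K3), gives the two assertions.
\end{proof}

\begin{corollary}\label{cor one symbol}
Let $\tau\in\K_*(F)$ be a symbol, or $\tau=1$. Let $a,u,v\in F^\times$ satisfy $\{a\}\cdot\tau\cdot\{u,v\}=0$. Then there are $w,y\in F^\times$ such that
$$\tau\cdot\{u,v\}=\tau\cdot\{w,y\}\qquad\text{and}\qquad\{a\}\cdot\tau\cdot\{w\}=0.$$
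\end{corollary}

\begin{proof}
Put $\rho:=\tau\cdot\{u,v\}$. If $\rho=0$, take $w=y=1$. Otherwise (N3) gives an extension $E/F$ of degree $p$ with $\rho_E=0$, and $z\in E^\times$ with $a=\Nm_{E/F}(z)$. Take $w,y$ as in Lemma \ref{lem chain}. By the projection formula,
$$\{a\}\cdot\tau\cdot\{w\}=\Nm_{E/F}\bigl(\{z\}\cdot(\tau\cdot\{w\})_E\bigr)=0.\qedhere$$
\end{proof}

\section{Certificates for sums of symbols.}

We define numbers $T(d,r)$, $G(d,r)$ and $P(d,r)$, for $d\geq2$ and $r\geq1$. They do not depend on $p$. First,
$$T(d,1)=G(d,1)=1,\qquad P(d,1)=5.$$
For $r\geq2$,
$$T(2,r)=1,\qquad G(2,r)=2r-1,\qquad P(2,r)=5(r-1).$$
For $d\geq3$ and $r\geq2$, put $t:=T(d,r-1)+1$ and $g:=G(d,r-1)+1$, and
\begin{gather*}
T(d,r)=t+T(d-1,t),\qquad G(d,r)=g+G(d-1,t),\\
P(d,r)=\max\bigl\{\tfrac52g,\ P(d,r-1),\ P(d-1,t)\bigr\}.
\end{gather*}
For $r=2$ we have $t=g=2$, so that $P(d,2)=5$ for every $d$. One also finds $P(4,3)=105$. In general these numbers grow very quickly. Finally, put
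$$\Omega_n:=\tfrac52\,x^{n-2}.$$

\begin{theorem}\label{thm cert}
Let $F$ be a $p$-special field of characteristic $0$. Let $(V,\theta,\beta)$ be a triple of type $(e,d)$ over $F$, and put $n=e+d$. Suppose that $\theta\wedge\beta$ is null, that $\beta$ is a sum of $r$ decomposable elements of $\Lambda^dV$, and that $p\geq P(d,r)$.

Then $(V,\theta,\beta)$ has a certificate of length at most $T(d,r)$ and of weight at most $G(d,r)\,\Omega_n-2r$.
\end{theorem}

\begin{proof}
We argue by induction on $(n,d,r)$, in lexicographic order, for all fields $F$ at once.

If $n=2$, then $\theta=1$ and $\beta$ is null. Take $U=V$ and $q_1=\beta$. The weight is $0$, which is at most $\frac52(2r-1)-2r$. From now on $n\geq3$.

\smallskip
\emph{The case $d=2$, $r=1$.} Write $\theta=a\wedge\tau$ and $\beta=u\wedge v$, with $a,u,v\in V$ and $\tau$ decomposable ($\tau=1$ if $n=3$). Corollary \ref{cor one symbol} gives $w,y\in\K_1(F)$ such that $\theta\wedge w$ and $\tau\wedge(u\wedge v-w\wedge y)$ are null. The triple
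$$(V+\langle w,y\rangle,\ \tau,\ u\wedge v-w\wedge y)$$
has type $(n-3,2)$, and $p\geq5=P(2,2)$. By induction, it has a certificate of length $1$ and of weight at most $3\Omega_{n-1}-4$. Multiply this identity by $a$, and add $(\theta\wedge w)\wedge y$ to both sides. The result is a certificate for $(V,\theta,\beta)$, of length $1$. It has one new null decomposable element $\theta\wedge w$, of degree $n-1$. For $x\geq5$, its weight is at most
$$2+(x^{n-2}-1)+\tfrac{15}2\,x^{n-3}-4\ \leq\ \tfrac52\,x^{n-2}-3\ \leq\ \Omega_n-2.$$

\smallskip
\emph{The case $d\geq3$, $r=1$.} Write $\beta=\lambda\wedge u\wedge v$, with $\lambda$ decomposable. The previous case applies to $(V,\theta\wedge\lambda,u\wedge v)$. The identity it provides is a certificate for $(V,\theta,\beta)$, of length $1$ and of the same weight.

\smallskip
\emph{The case $r\geq2$.} Write $\beta=\beta'+\beta''$, where $\beta'$ is a sum of $r-1$ decomposable elements and $\beta''$ is decomposable. Put $g:=G(d,r-1)+1$. Put $t:=T(d,r-1)+1$ if $d\geq3$, and $t:=1$ if $d=2$. In both cases, $p\geq\frac52g$ and $p\geq P(d,r-1)$.

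Suppose first that $\theta\wedge\beta''$ is null. Then so is $\theta\wedge\beta'$. Adding the certificates for $\beta'$ and $\beta''$ given by induction, we obtain a certificate for $(V,\theta,\beta)$ of length $t$, with
\begin{equation}\label{eq weight}
\wt\leq g\,\Omega_n-2r.
\end{equation}
This is enough, since $t\leq T(d,r)$ and $g\leq G(d,r)$.

Suppose now that $\theta\wedge\beta''$ is not null. Its image in $\K_n(F)$ is a nonzero symbol. Let $W$ be a norm variety for it, and let $L$ be a $p$-special closure of $F(W)$. Over $L$, the previous paragraph applies, and gives a certificate of length $t$ satisfying \eqref{eq weight}. We have
\begin{equation}\label{eq room}
\wt(p)\leq\tfrac52\,g\,p^{n-2}-2r<p^{n-1}-1=\dim W.
\end{equation}
Proposition \ref{prop descent} therefore yields $U'$, $f$, $\eta$ and the identity \eqref{eq descent} over $F$. All terms of this identity other than $\theta\wedge f\wedge\eta$ are null, so this one is null too. It remains to rewrite it.

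If $d=2$, then $f\wedge\eta$ is decomposable. The case $r=1$ gives a certificate for $(U',\theta,f\wedge\eta)$, of weight at most $\Omega_n-2$. Substitute it in \eqref{eq descent}, and merge the terms $q_j\wedge\lambda_j$. We get a certificate for $(V,\theta,\beta)$ of length $1$, and of weight at most
$$(g\,\Omega_n-2r)+2+(\Omega_n-2)=(2r-1)\,\Omega_n-2r.$$

If $d\geq3$, the triple $(U',\theta\wedge f,\eta)$ has type $(e+1,d-1)$. The element $\eta$ is a sum of $t$ decomposable elements, and $p\geq P(d-1,t)$. By induction, this triple has a certificate of length at most $T(d-1,t)$ and of weight at most $G(d-1,t)\,\Omega_n-2t$. Substitute it in \eqref{eq descent}. Each of its terms $(\theta\wedge f)\wedge q\wedge\lambda$ equals $\theta\wedge q\wedge(f\wedge\lambda)$, and $f\wedge\lambda$ is decomposable of degree $d-2$. So we get a certificate for $(V,\theta,\beta)$. Its length is at most $t+T(d-1,t)=T(d,r)$. As $t\geq1$, its weight is at most
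$$(g\,\Omega_n-2r)+(t+1)+\bigl(G(d-1,t)\,\Omega_n-2t\bigr)\ \leq\ G(d,r)\,\Omega_n-2r.\qedhere$$
\end{proof}

\begin{remark}
The size of $p$ matters because of \eqref{eq room}. Each $\sigma_i$ may cost $p^{n-2}-1$ parameters, and only $p^{n-1}-2$ parameters can be brought down from $F(W)$. The number of the $\sigma_i$ is bounded independently of $p$, but it grows with $r$. This is why the proof does not reach all classes for a fixed prime.
\end{remark}

\begin{corollary}\label{cor quadratic}
For all $n\geq2$ and $r\geq1$, there is an integer $N(n,r)$ with the following property. Let $p\geq P(n,r)$, and let $F$ be a $p$-special field of characteristic different from $p$. Let $V\subset\K_1(F)$ be finite-dimensional, and let $\beta\in\Lambda^nV$ be a null sum of $r$ decomposable elements.

Then there is a space $U$ with $V\subset U\subset\K_1(F)$ and $\dim(U/V)\leq N(n,r)$, such that $\beta$ lies in the ideal of $\Lambda^*U$ generated by the null elements of $\Lambda^2U$.
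\end{corollary}

\begin{proof}
Assume first that $F$ has characteristic $0$, and use induction on $n$. We can take $N(2,r)=0$. For $n\geq3$, apply Theorem \ref{thm cert} with $\theta=1$. The certificate satisfies
$$\dim(U/V)+|I|\leq\wt(5)\leq B:=5^{n-1}G(n,r).$$
Each $\sigma_i$ is null and decomposable of degree $m_i<n$, and $p\geq5=P(m_i,1)$. By induction, $\sigma_i$ lies in the required ideal once $U$ has been enlarged by at most $N(m_i,1)$ dimensions. So we can take $N(n,r)=B\,(1+\max_{m<n}N(m,1))$.

If $F$ has positive characteristic, it is perfect. Let $K$ be the fraction field of its ring of Witt vectors, and let $L$ be a $p$-special closure of $K$. Every finite subextension $K'$ of $L/K$ is a complete discretely valued field. Its residue field has degree prime to $p$ over $F$, so it is $F$. Units congruent to $1$ are $p$-th powers. Hence lifting units defines a ring homomorphism $\K_*(F)\to\K_*(K')$, and (K3) provides a retraction $\spe$ of it.

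Apply the case of characteristic $0$ to the image of $(V,\beta)$ over $L$. The resulting space $U$ lies in $\K_1(K')$ for some $K'$. Its null elements are null over $K'$, since $\K_*(K')\to\K_*(L)$ is injective. Then $\spe(U)\subset\K_1(F)$ has the required property.
\end{proof}

\section{Splitting varieties for classes of bounded length}

We recall the main theorem of \cite{DF}. Let $A$ be a finite Galois module over $k$, killed by $p$, and let $\alpha\in H^n(k,A)$ with $n\geq2$. There are smooth geometrically integral $k$-varieties $X_m$, for $m\geq0$, with closed embeddings $X_m\to X_{m+1}$, such that for each infinite field $l$ containing $k$,
$$\alpha_l=0\quad\Longleftrightarrow\quad X_m(l)\neq\emptyset\ \text{ for some }m.$$

\begin{theorem}\label{thm main}
Let $n\geq2$, $r\geq1$ and $p\geq P(n,r)$. Let $k$ be a field of characteristic different from $p$, let $A$ be a finite Galois module killed by $p$, and let $\alpha\in H^n(k,A)$ have length at most $r$.

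Then there is a smooth geometrically integral $k$-variety $X$ such that, for every extension $l/k$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha_l=0$;
\item[(ii)] $X$ has a point over a finite extension of $l$ of degree prime to $p$;
\item[(iii)] $X_l$ has a zero-cycle of degree $1$.
\end{enumerate}
If $k$ is infinite, one can take $X=X_m$ for any sufficiently large $m$.
\end{theorem}

Two consequences are worth stating first.

\begin{corollary}\label{cor Milnor}
Let $k$ be a field and let $n\geq2$.
\begin{itemize}
\item Let $\xi\in K_n^M(k)$. For all but finitely many primes $p$, the conclusion of Theorem \ref{thm main} holds for the image of $\xi$ in $H^n(k,\mu_p^{\otimes n})$.
\item For every prime $p\geq5$ invertible in $k$, it holds for the difference of any two symbols in $H^n(k,\mu_p^{\otimes n})$.
\end{itemize}
\end{corollary}

\begin{proof}
The element $\xi$ is a sum of $r$ symbols for some $r$, and this $r$ serves for all $p$. The second assertion holds because $P(n,2)=5$.
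\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
If $k$ is finite, then $H^n(k,A)=0$ and we take $X=\Spec k$. Assume that $k$ is infinite. Let $k'/k$ be as in the definition of length. We may assume that $k'$ contains $\mu_p$.

We first construct a $k'$-scheme $Y$ of finite type with two properties:
\begin{enumerate}
\item[(a)] $\alpha$ vanishes over every extension $l/k'$ with $Y(l)\neq\emptyset$;
\item[(b)] $Y(F)\neq\emptyset$ for every $p$-special extension $F/k'$ with $\alpha_F=0$.
\end{enumerate}
Taking a product over the components of $\alpha_{k'}$, we may assume that $\alpha_{k'}$ is the image of $\sum_{i=1}^r\{a_{i1},\dots,a_{in}\}\in\K_n(k')$.

Put $N=N(n,r)$. Let $U_0$ be the $\F_p$-vector space with basis consisting of vectors $\varepsilon_{ij}$, for $i\leq r$ and $j\leq n$, and of vectors $\varepsilon_1,\dots,\varepsilon_N$. Put
$$\beta_0:=\sum_{i=1}^r\varepsilon_{i1}\wedge\dots\wedge\varepsilon_{in}\in\Lambda^nU_0.$$
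Let $\mathbf T$ be the torus $\mathbf G_m^N$ over $k'$. A point $z=(z_1,\dots,z_N)\in\mathbf T(l)$ defines a ring homomorphism
$$\iota_z:\Lambda^*U_0\to\K_*(l),\qquad\varepsilon_{ij}\mapsto\{a_{ij}\},\quad\varepsilon_h\mapsto\{z_h\}.$$
By (K1), $\iota_z(\beta_0)=0$ if and only if $\alpha_l=0$. Each $q\in\Lambda^2U_0$ defines a tensor product of cyclic Azumaya algebras on $\mathbf T$. Let $B_q\to\mathbf T$ be its Severi--Brauer scheme. By (K1) in degree $2$, the fiber of $B_q$ over $z$ has an $l$-point if and only if $\iota_z(q)=0$. For a subspace $R\subset\Lambda^2U_0$, let $Y_R$ be the fiber product over $\mathbf T$ of the $B_q$, for $q\in R$. Let $Y$ be the disjoint union of the finitely many $Y_R$ for which
$$\beta_0\in R\wedge\Lambda^{n-2}U_0.$$

Property (a) is immediate. For (b), let $V\subset\K_1(F)$ be spanned by the $\{a_{ij}\}$, and let $\beta\in\Lambda^nV$ be the image of $\beta_0$. It is null. Take $U$ as in Corollary \ref{cor quadratic}, and choose $z\in\mathbf T(F)$ such that $\iota_z(U_0)=U$. Let $R$ be the kernel of $\iota_z$ on $\Lambda^2U_0$. Then $R$ maps onto the space of null elements of $\Lambda^2U$. Moreover, if $U_1$ is the kernel of $U_0\to U$, then $R$ contains $U_1\wedge U_0$. So $R\wedge\Lambda^{n-2}U_0$ contains $U_1\wedge\Lambda^{n-1}U_0$, which is the kernel of $\Lambda^nU_0\to\Lambda^nU$. It follows that $\beta_0\in R\wedge\Lambda^{n-2}U_0$. As $Y_R$ has an $F$-point over $z$, this proves (b).

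For each prime $\ell\neq p$, the class $\alpha$ vanishes over the fixed field of a Sylow pro-$\ell$ subgroup of the Galois group, hence over a finite extension of degree prime to $\ell$. So there are finite extensions $k_1,\dots,k_c$ of $k$, each killing $\alpha$, whose degrees have a power of $p$ as greatest common divisor. Consider the $k$-scheme of finite type
$$Z:=Y\sqcup\Spec k_1\sqcup\dots\sqcup\Spec k_c.$$
The class $\alpha$ vanishes over the residue field of each point $z\in Z$. Thus some $X_m$ has a $k(z)$-point, and this point spreads out to a dense open subset of the closure of $z$. By Noetherian induction, as in the compactness argument of \cite{Kra}, there is $m_0$ such that $X_m(k(z))\neq\emptyset$ for all $z\in Z$ and all $m\geq m_0$. Take $X:=X_m$ for such an $m$. It has a zero-cycle of degree a power of $p$, so (ii) and (iii) are equivalent.

If (ii) holds, then $\alpha$ vanishes over a finite extension of $l$ of degree prime to $p$. Restriction and corestriction give (i).

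Conversely, assume (i), and let $F$ be a $p$-special closure of $l$. The $F$-algebra $F\otimes_kk'$ has dimension prime to $p$, so one of its residue fields is $F$. This embeds $k'$ in $F$ over $k$. By (b), $Y$ has an $F$-point, and hence so does $X$. That point is defined over a finite subextension of $F/l$, which proves (ii).
\end{proof}

\end{document}
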